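\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption \& Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\tbf}{\textbf}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Conditioning sets and the distance to strongly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan, Shamir and Tarjan (1999) showed that making a graph strongly chordal by adding $k$ edges is fixed-parameter tractable. The corresponding problems for deleting vertices, deleting edges and editing edges have remained open, as have their analogs for chordal bipartite graphs and totally balanced matrices.

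We prove that all of them are fixed-parameter tractable. The running time is $2^{O(k\log k)}n^{O(1)}$ for vertex deletion, and $2^{O(k^2\log k)}n^{O(1)}$ for edge deletion and editing. Our approach has a loose parallel in the description, due to Tran, Tran and Tsujie, of a strongly chordal graph as a vine, that is, a stack of forests layered by conditioning sets. We attach a conditioning set to a shortest obstruction, and show that once this set is removed, the graph is path-like along almost all of the obstruction.

As applications, the distance from a graphic arrangement to MAT-freeness and smallest deletion backdoor sets to $\beta$-acyclic formulas can be computed in fixed-parameter time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
This paper is about a question from the theory of \emph{graph modification problems} (Question \ref{ques:main}).

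A graph is \tbf{chordal} if all its induced cycles are triangles. For $t\ge3$, the \tbf{$t$-sun} consists of a clique $u_1,\dots,u_t$ and further vertices $w_1,\dots,w_t$, where the neighbors of $w_i$ are $u_i$ and $u_{i+1}$ (indices modulo $t$). The chordal graphs with no induced sun are called \tbf{strongly chordal}. A graph is \tbf{chordal bipartite} if all its induced cycles have length $4$. A $0/1$ matrix is \tbf{totally balanced} if the bipartite graph that it defines on its rows and columns is chordal bipartite. Hypergraphs and CNF formulas with a chordal bipartite incidence graph are called \tbf{$\beta$-acyclic}. The following theorem ties these notions together.

\begin{theorem}[\cite{Far83}]
\label{thm:Farber}
A graph is strongly chordal if and only if the sum of its adjacency matrix and the identity matrix is totally balanced.
\end{theorem}

Fix a class of graphs. Given an $n$-vertex graph and an integer $k$, the \tbf{vertex deletion} problem asks whether deleting at most $k$ vertices puts the graph in the class. In \tbf{edge deletion}, \tbf{completion} and \tbf{editing}, we may instead delete, add, or both delete and add edges, at most $k$ in total. For the classes above, exhaustive search takes time $n^{O(k)}$. A problem is \tbf{fixed-parameter tractable} (FPT) if it can be solved in time $f(k)n^{O(1)}$ for a computable function $f$.

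All four problems are FPT when the class has finitely many minimal forbidden induced subgraphs \cite{Cai96}. With infinitely many, the answer depends on the class. For chordal graphs, completion \cite{Cai96,KST99}, both deletion problems \cite{Mar10} and editing \cite{CM16} are FPT; see \cite{Gui26} for recent work on the running time. Vertex deletion is also FPT for interval graphs \cite{CM15}. On the other hand, it is W[2]-hard for wheel-free graphs \cite{Lok08} and for weakly chordal graphs \cite{HHJKV13}. Note that the chordal bipartite graphs are exactly the bipartite weakly chordal graphs.

For strongly chordal graphs, Kaplan-Shamir-Tarjan \cite{KST99} proved that completion is FPT. Their argument rests on the fact that a large sun cannot be destroyed by adding few edges. It does not extend to the other three problems, because one deletion destroys a sun of any size.

\begin{question}
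\label{ques:main}
Are vertex deletion, edge deletion and editing FPT for strongly chordal graphs? Are they FPT for chordal bipartite graphs and for totally balanced matrices?
\end{question}

We refer to the survey \cite{CDFG23} for the status of the edge problems. The vertex problem for matrices arises in the work of Ordyniak-Paulusma-Szeider \cite{OPS13} on backdoor sets to $\beta$-acyclic formulas. To the best of our knowledge, no case of Question \ref{ques:main} had been decided.

\subsection{Main result}
We answer every case affirmatively.

\begin{theorem}
\label{thm:main}
Each problem in Table \ref{tab:results} can be solved by a deterministic algorithm within the stated time. The algorithm returns a solution when one exists. The same holds if the input specifies which vertices, vertex pairs, rows, columns or entries may be modified.
\end{theorem}

\begin{table}[htbp]
\centering
{\renewcommand\arraystretch{1.4}
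\begin{tabular}{c|c|c}
Strongly chordal or chordal bipartite & Totally balanced & Time\\
\hline\hline
vertex deletion & deleting rows and columns & $2^{O(k\log k)}n^{O(1)}$\\
\hline
edge deletion & changing $1$s to $0$s & $2^{O(k^2\log k)}n^{O(1)}$\\
\hline
editing & changing entries & $2^{O(k^2\log k)}n^{O(1)}$
\end{tabular}}
\medskip
\caption{The input is an arbitrary graph with $n$ vertices, or a $0/1$ matrix with $n$ rows and columns in total.}
\label{tab:results}
\end{table}

Our point of view loosely resembles that of Tran-Tran-Tsujie \cite{TTT24}. Building on \cite{TT23}, they showed that a strongly chordal graph with an \emph{MAT-labeling} is the same thing as a \emph{locally regular vine}. Thus such a graph, however dense, is a stack of forests. Each edge has a \emph{conditioning set} of common neighbors, whose size determines the forest in which the edge lies. We borrow this term for the obstructions. After passing to a bipartite graph, every obstruction is a long induced cycle, or \emph{hole}. We attach a conditioning set $D$ to a shortest hole. Once $D$ is removed, almost all of the hole runs through a few path-like pieces, called \emph{corridors} (Theorem \ref{thm:frame}). Other holes may enter and leave a corridor through $D$ any number of times (Example \ref{ex:sun}), and the main work is to control them (Lemmas \ref{lem:key}, \ref{lem:safe} and \ref{lem:exchange}). The theorems of \cite{TTT24} are needed only in Remark \ref{rem:vine} and Corollary \ref{cor:MAT}.

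The closest earlier algorithm is that of Cao-Marx \cite{CM16} for chordal graphs, and our vertex algorithm follows its outline. It uses iterative compression \cite{RSV04}, sets aside the common neighbors of a shortest hole, divides the hole into few pieces, and cuts one piece as cheaply as possible. In the chordal case the common neighbors form a clique, so a hole contains at most two of them. This fails here. Our edge algorithm is organized differently. It postpones the choice of cuts and collects necessary conditions on a solution, in the spirit of implicit hitting set algorithms \cite{MK13}.

\subsection{Applications}
We give two applications. First, one can decide in FPT time whether a graphic arrangement becomes MAT-free after removing $k$ hyperplanes (\S\ref{subsec:MAT}). Second, smallest deletion backdoor sets to $\beta$-acyclic formulas can be found in FPT time, and model counting is FPT in the distance to $\beta$-acyclicity (\S\ref{subsec:SAT}).

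\section{Holes in bipartite graphs}

\subsection{Graphs}
\begin{assumption}
Until \S\ref{sec:appl}, $G$ is a finite simple bipartite graph on $n$ vertices, with a fixed partition into two \tbf{sides}. A \tbf{pair} is a set of two vertices on opposite sides. For a set $F$ of pairs, $G\sd F$ is the graph with edge set $E(G)\sd F$. We write $G-S$ and $G-F$ for deletion of vertices and of edges, $G[S]$ for an induced subgraph, and $N(v)$ for the neighborhood of $v$. A set of vertices is \tbf{connected} if it induces a connected graph.
\end{assumption}

A \tbf{hole} is an induced cycle of length at least $6$. Thus $G$ is chordal bipartite if and only if it is \tbf{hole-free}. We identify paths and cycles with their vertex sets when convenient. We shall produce holes in two ways.

\begin{lemma}
\label{lem:hole}
The following statements hold.
\begin{enumerate}[(1)]
\item Let $p_0p_1p_2p_3$ be an induced path. Let $W$ be a walk between $p_0$ and $p_3$ that meets $N(p_1)\cup N(p_2)$ only in $p_0$ and $p_3$. Then $W\cup\{p_1,p_2\}$ contains a hole.
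\item Let $Q$ be an induced path whose ends are both adjacent to a vertex $c\notin Q$. If some $u\in Q$ on the side opposite to $c$ is not adjacent to $c$, then $Q\cup\{c\}$ contains a hole.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A shortest path from $p_0$ to $p_3$ in $G[W]$ has odd length at least $3$. It forms a hole with $p_1$ and $p_2$.

(2) Take the neighbors of $c$ on $Q$ that are nearest to $u$ in the two directions. The subpath between them has length at least $4$ and forms a hole with $c$.
\end{proof}

A shortest hole can be found in polynomial time by computing a shortest walk as in (1) for every induced path $p_0p_1p_2p_3$.

\subsection{Modification problems with a symmetry}
Deleting a vertex of a graph removes both a row and a column of its adjacency matrix. The next definition takes this into account.

\begin{definition}[Instance, solution]
Let $\sigma$ be an automorphism of $G$ with $\sigma^2=\mathrm{id}$ that either preserves or interchanges the sides. For a set $Z$ of vertices or of pairs, put $\widehat Z:=Z\cup\sigma(Z)$, and let $\cost(Z)$ be the number of $\sigma$-orbits that meet $Z$.

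A \tbf{vertex instance} is a tuple $(G,\sigma,\A,k)$, where $\A$ is a $\sigma$-invariant set of vertices. A \tbf{solution} is a $\sigma$-invariant set $S\subseteq\A$ such that $\cost(S)\le k$ and $G-S$ is hole-free.

An \tbf{edge instance} is a tuple $(G,\sigma,\A,k)$, where $\A$ is a $\sigma$-invariant set of pairs. A \tbf{solution} is a $\sigma$-invariant set $F\subseteq\A$ such that $\cost(F)\le k$ and $G\sd F$ is hole-free.
\end{definition}

We solve vertex instances in Theorem \ref{thm:vertex} and edge instances in Theorem \ref{thm:edge}.

\begin{assumption}
We fix an integer $K\ge1$ with $K\ge 2k$, so that every solution has at most $K$ elements, and put $\mu:=10K+5$. The algorithms take $K:=\max\{1,2k\}$ for the initial value of $k$, and keep $K$ fixed when $k$ decreases.
\end{assumption}

\section{Conditioning sets and corridors}

\subsection{Conditioning sets}
\begin{definition}[Conditioning set]
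The \tbf{conditioning set} of a hole $C$ consists of the vertices $z$ that are adjacent to every vertex of $C$ on the side opposite to $z$.
\end{definition}

The conditioning set is disjoint from $C$. If $C$ is shortest, all other vertices see $C$ only locally.

\begin{lemma}
\label{lem:local}
Let $C$ be a shortest hole with conditioning set $D$, and let $v\notin D$. Then $v$ has at most two neighbors on $C$. If it has two, they are at distance $2$ on $C$.
\end{lemma}

\begin{proof}
We may assume that $v\notin C$ and that $v$ has at least two neighbors on $C$. They divide $C$ into arcs of even length. Since $v\notin D$, some arc has length $\lambda\ge4$. This arc forms a hole of length $\lambda+2$ with $v$. Hence $\lambda=|C|-2$.
\end{proof}

\begin{example}
\label{ex:sun}
Let $G$ be the bipartite graph of the matrix in Theorem \ref{thm:Farber} for the $t$-sun, with rows $u_i',w_i'$ and columns $u_i'',w_i''$. Then $C=u_1'w_1''u_2'w_2''\cdots u_t'w_t''$ is a hole with conditioning set $D=\{u_1'',\dots,u_t''\}$. The diameter of $G$ is bounded independently of $t$, whereas $G-D$ is just the cycle $C$ with a leaf $w_i'$ attached to each $w_i''$. There is a second hole $u_1''w_1'u_2''w_2'\cdots u_t''w_t'$, which alternates between $D$ and these leaves. It comes close to every part of $C$, but cutting $C$ does not destroy it.
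\end{example}

\subsection{Corridors and their cuts}
\begin{definition}[Corridor]
\label{def:corridor}
Let $D,V_1,\dots,V_m$ be disjoint sets of vertices with $m>4\mu$, and put $U:=V_1\cup\dots\cup V_m$. A hole of $G$, or of a spanning subgraph of $G$, is \tbf{local} if it lies in $U\cup D$ and has at most two vertices in $D$. These sets, together with an induced path $P$ on $6m$ vertices, form a \tbf{corridor} if the following conditions hold.
\begin{enumerate}[(C1)]
\item No edge joins $V_i$ and $V_j$ when $|i-j|\ge2$. For $1<i<m$, all neighbors of vertices of $V_i$ lie in $U\cup D$.
\item Each $V_i$ is connected and contains the $i$-th block of six consecutive vertices of $P$. Each $z\in D$ is adjacent to all vertices of $P$ on the side opposite to $z$.
\item $G$ has no local hole.
\end{enumerate}
We call $D$ the \tbf{conditioning set}, $P$ the \tbf{spine}, and $V_1,\dots,V_m$ the \tbf{cells} of the corridor. The cell $V_i$ and its vertices are \tbf{deep} if $\mu<i\le m-\mu$, and \tbf{central} if $2\mu<i\le m-2\mu$.
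\end{definition}

The graph $G[U]$ is connected and hole-free. A set of vertices \tbf{spares} a cell if it is disjoint from it. A set of pairs spares a cell if each of its pairs does. Thus a set of at most $K$ vertices or pairs spares all but at most $2K$ cells.

\begin{definition}[Cut, crossing]
A \tbf{vertex cut} of a corridor is an inclusion-minimal set of deep vertices separating $V_1$ from $V_m$ in $G[U]$. An \tbf{edge cut} is an inclusion-minimal set of edges, each with two deep ends, separating $V_1$ from $V_m$ in $G[U]$.

A cycle \tbf{crosses} the corridor if it contains a path in $U$ from one of the first $\mu$ cells to one of the last $\mu$ cells.
\end{definition}

\begin{remark}
\label{rem:cuts}
Every cut contains a vertex or an edge of the spine. The union of the first $\mu$ cells is connected and has no deep vertex, and likewise for the last $\mu$ cells. Hence a crossing cycle contains an element of every cut.

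If $F$ is an edge cut, let $L$ and $R$ be the components of $G[U]-F$ containing $V_1$ and $V_m$. By minimality, every edge of $F$ joins $L$ to $R$. Since $G[U]$ is connected, $U=L\sqcup R$, and $F$ is the set of all edges between $L$ and $R$.
\end{remark}

The next two lemmas show that cuts can be enumerated. The first is a form of the known fact that chordal bipartite graphs have few minimal separators \cite{KK95}.

\begin{lemma}
\label{lem:list-vertex}
All vertex cuts of a corridor can be listed in polynomial time.
\end{lemma}

\begin{proof}
We work in $G[U]$. Let $S$ be a vertex cut, and let $L$ and $R$ be the components of $G[U]-S$ containing $V_1$ and $V_m$. By minimality, every vertex of $S$ has neighbors in both $L$ and $R$. Let $A$ be a side with $S\cap A\ne\varnothing$. For distinct $s,t\in S\cap A$, shortest paths from $s$ to $t$ through $L$ and through $R$ form an induced cycle. It has length $4$, so $s$ and $t$ have a common neighbor in $L$.

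Suppose that $T\subseteq S\cap A$ is a minimal set with no common neighbor in $L$. Then $T$ has three distinct elements $t_1,t_2,t_3$. Let $x_i\in L$ be a common neighbor of $T\setminus\{t_i\}$. The six vertices $t_i,x_i$ induce a hole, a contradiction. So $S\cap A$ has a common neighbor $x\in L$, and similarly a common neighbor $x'\in R$. It follows that $S\cap A=N(x)\cap N(x')$. Applying this to both sides leaves $O(n^4)$ candidates for $S$, and each can be tested.
\end{proof}

\begin{remark}
\label{rem:vine}
Turning the side $A$ of $G[U]$ into a clique gives a strongly chordal graph, in which $N(x)\cap N(x')$ is an intersection of two maximal cliques. By \cite[\S2.2 and \S4.2]{TTT24}, the set $S\cap A$ is therefore a node of the vine of this graph, for every MAT-labeling.
\end{remark}

\begin{lemma}
\label{lem:list-edge}
An edge $e$ belongs to at most $3^K$ edge cuts of size at most $K$ of a given corridor. They can be listed in time $3^Kn^{O(1)}$.
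\end{lemma}

\begin{proof}
Start with $F':=\{e\}$. If some $4$-cycle of $G[U]$ has an odd number of edges in $F'$, choose one such cycle, and branch by adding to $F'$ one of its at most three other edges. Otherwise stop, and output $F'$ if it is an edge cut. Abandon a branch when $|F'|>K$.

Let $F\ni e$ be an edge cut with $|F|\le K$. By Remark \ref{rem:cuts}, every cycle of $G[U]$ has an even number of edges in $F$. Suppose that $e\in F'\subsetneq F$. Then $G[U]-F'$ is connected, so some cycle has exactly one edge in $F'$. A shortest cycle with an odd number of edges in $F'$ is induced, since a chord would split it into two shorter cycles, one of which has the same property. So it is a $4$-cycle, and the procedure branches. The chosen $4$-cycle has an edge in $F\setminus F'$ by parity. Hence some branch reaches $F$ and outputs it.
\end{proof}

\subsection{Holes that meet a corridor}
We keep the notation of Definition \ref{def:corridor}. The next two lemmas allow a few edges to be deleted first.

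\begin{lemma}
\label{lem:biclique}
Let $E'$ be a set of at most $K$ edges. If $y,z\in D$ lie on opposite sides and are not adjacent in $G-E'$, then $G-E'$ has a local hole with no deep vertex. In particular, every pair contained in $D$ is an edge of $G$.
\end{lemma}

\begin{proof}
Take a cell spared by $E'$ among the first $\mu$ cells, and another among the last $\mu$. Choose an edge of the spine in each. These two edges form a hole of length $6$ with $y$ and $z$. The last assertion is the case $E'=\varnothing$, by (C3).
\end{proof}

\begin{lemma}[Key lemma]
\label{lem:key}
Let $E'$ be a set of at most $K$ edges. Let $H$ be a hole of $G-E'$ that contains a deep vertex $s$ and does not cross the corridor. Let $Q$ be the component of $H-D$ containing $s$. Then $Q\subseteq U$. Moreover, if $Q\ne\{s\}$, then $G-E'$ has a local hole all of whose deep vertices lie in $Q$.
\end{lemma}

\begin{proof}
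Since $\mu=5(2K+1)$, the set $E'$ spares five consecutive cells $V_{a-1},\dots,V_{a+3}$ among the first $\mu$. It also spares five consecutive cells $V_{b-3},\dots,V_{b+1}$ among the last $\mu$. Put $W:=V_{a+1}\cup\dots\cup V_{b-1}$, and let $Q'$ be the component of $H[H\cap W]$ containing $s$. If $Q'=H$, then $Q=H$ is the required local hole. Otherwise $Q'$ is a path. Let $x$ and $x'$ be the vertices of $H$ just before and just after it, possibly with $x=x'$. By (C1), they lie in $V_a\cup V_b\cup D$.

We claim that $x,x'\in D$. If not, we may assume by symmetry that $x\in V_a$. Then $x'\in V_a\cup D$, because $H$ does not cross. Follow $Q'$ from $x$ toward $s$, and let $p_2$ be the first vertex in $V_{a+3}$. Let $p_0,p_1$ be the two vertices preceding it, and $p_3$ the one following it. Then $p_1\in V_{a+2}$ and $p_0\in V_{a+1}\cup V_{a+2}$. Also $p_3\in Q'$, since $p_2\ne s$. No edge of $E'$ is incident with $p_0$, $p_1$ or $p_2$. Hence $p_0p_1p_2p_3$ is an induced path of $G$, and no other vertex of $H$ is adjacent in $G$ to $p_1$ or $p_2$. By (C1), no vertex of $V_a$ is adjacent to $p_1$ or $p_2$ either.

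Now walk from $p_3$ along $Q'$ to $x'$. If $x'\in D$, step to a spine vertex in $V_a$. Continue inside $V_a$ to $x$, and then along $Q'$ to $p_0$. By Lemma \ref{lem:hole}(1), $G$ has a hole in $U\cup\{x'\}$. This contradicts (C3) and proves the claim. In particular, $Q=Q'\subseteq W$.

Suppose that $Q\ne\{s\}$. If $x=x'$, or if $x$ and $x'$ are adjacent in $G-E'$, then $H=Q\cup\{x,x'\}$ is the required local hole. Otherwise $xQx'$ is an induced path of $G-E'$ of length at least $3$. If its length is even, join its ends through one spine vertex of $V_{a-1}$. If its length is odd, join them through two consecutive spine vertices of $V_{a-1}$. This is possible by (C2), as $E'$ spares $V_{a-1}$. No edge joins $V_{a-1}$ to $W$, so we obtain the required local hole.
\end{proof}

Taking $E'=\varnothing$ and using (C3), we get the following.

\begin{corollary}
\label{cor:cross}
If a hole $H$ of $G$ contains a deep vertex $s$, then $H$ crosses the corridor or both neighbors of $s$ on $H$ lie in $D$.
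\end{corollary}

Deleting edges can create holes. Our next lemma says that deleting edge cuts does not, even when they belong to different corridors with different conditioning sets.

\begin{lemma}
\label{lem:safe}
Let each of $F_1,\dots,F_r$ be an edge cut of some corridor of $G$, and suppose that $|F_1\cup\dots\cup F_r|\le K$. Then every hole of $G-(F_1\cup\dots\cup F_r)$ is a hole of $G$.
\end{lemma}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being trivial. Put $G_j:=G-(F_1\cup\dots\cup F_j)$. Consider the corridor of $F_r$, with $U=L\sqcup R$ as in Remark \ref{rem:cuts}. We first observe:
\begin{equation}
\label{eq:one-side}
\text{$G_r$ has no local hole whose deep vertices all lie in $L$, or all lie in $R$.}
\end{equation}
Indeed, such a hole would have no chord in $F_r$. It would be a hole of $G_{r-1}$, hence of $G$, contrary to (C3).

Let $H$ be a hole of $G_r$. It suffices to show that $H$ is a hole of $G_{r-1}$. If it is not, then $H$ contains both ends $s\in L$ and $t\in R$ of an edge of $F_r$. The cycle $H$ has no edge in $F_r$, so it does not cross. Apply Lemma \ref{lem:key} with $E':=F_1\cup\dots\cup F_r$. The component of $H-D$ containing $s$ lies in $U$ and is connected in $G_r$, so it lies in $L$. By \eqref{eq:one-side}, it equals $\{s\}$. The same argument applies to $t$.

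Thus the two neighbors of $s$ on $H$ and the two neighbors of $t$ on $H$ all lie in $D$. The former and the latter are on opposite sides. Since $H$ is a hole of $G_r$, these four vertices do not form a $4$-cycle in $G_r$. Now Lemma \ref{lem:biclique} contradicts \eqref{eq:one-side}.
\end{proof}

\section{From holes to corridors}

\subsection{Frames}
A frame is a short list of places, one of which every solution has to modify.

\begin{definition}[Frame]
A \tbf{frame} of $G$ is one of the following two objects. Each comes with a set $M$ of \tbf{marked} vertices.
\begin{enumerate}[(F1)]
\item A family of $K+1$ holes, any two of which have the same set $M$ of common vertices. Such a frame has no corridors.
\item A hole $C$ with a possibly empty family of corridors. The corridors have the same conditioning set, their cells are pairwise disjoint, and their spines are subpaths of $C$. The set $M$ consists of all vertices of $C$ other than the central vertices of the spines.
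\end{enumerate}
The \tbf{size} of a frame is $|M|$ plus the number of its corridors.
\end{definition}

\begin{lemma}
\label{lem:necessary}
For every frame of $G$, the following statements hold.
\begin{enumerate}[(1)]
\item Let $S$ be a set of at most $K$ vertices such that $G-S$ is hole-free. Then $S$ contains a marked vertex or a vertex cut of a corridor of the frame.
\item Let $F$ be a set of at most $K$ pairs such that $G\sd F$ is hole-free. Then $F$ contains a pair of marked vertices or an edge cut of a corridor of the frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ stand for $S$ or $F$, and let $G'$ be the modified graph. The vertex set of every hole of $G$ contains an element of $Z$. In case (F1), some element of $Z$ lies in two of the $K+1$ holes, hence in $M$. In case (F2) with no corridors, $M=C$ and we are done.

In the remaining case, suppose that the conclusion fails. In each corridor, choose cells $V_a$ and $V_b$ spared by $Z$, with $\mu<a\le2\mu$ and $m-2\mu<b\le m-\mu$. Every path from $V_1$ to $V_m$ in $G[U]$ has a subpath from $V_a$ to $V_b$ inside $V_a\cup\dots\cup V_b$. Since $Z$ contains no cut, one such subpath survives in $G'$. Extend it inside $V_a$ and $V_b$ so that both its ends are on the spine, and use it to replace the part of the spine between these ends. Doing this in every corridor turns $C$ into a closed walk. The parts of $C$ that were not replaced consist of marked vertices, so the whole walk survives in $G'$.

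In one corridor, choose a cell $V_i$ spared by $Z$ with $1<i<\mu$, and four consecutive spine vertices $p_0,p_1,p_2,p_3$ in it. They form an induced path of $G'$ and lie on the closed walk. The vertices $p_1$ and $p_2$ have the same neighbors in $G'$ as in $G$. They have no other neighbors on $C$, and by (C1) they have no deep neighbor in any corridor of the frame. Lemma \ref{lem:hole}(1), applied to the rest of the closed walk, gives a hole in $G'$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Let $F$ be a set of edges such that every hole of $G-F$ is a hole of $G$. If $F$ spares all cells of a frame of $G-F$, then this frame is also a frame of $G$.
\end{lemma}

\begin{proof}
The holes of the frame are holes of $G$. Consider one of its corridors. No edge of $F$ has an end in $U$. By Lemma \ref{lem:biclique} applied to $G-F$, no edge of $F$ has both ends in $D$. Hence (C1)--(C3) remain true in $G$.
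\end{proof}

\subsection{Construct a frame from a given deletion set}
\begin{theorem}
\label{thm:frame}
Suppose that $G$ has a hole, and that we are given a set $X$ of vertices such that $G-X$ is hole-free. Then we can find in polynomial time a frame of size $(|X|+K)^{O(1)}$ all of whose cells are disjoint from $X$.
\end{theorem}

\begin{proof}
Let $C=c_1c_2\cdots c_\ell$ be a shortest hole, and let $D$ be its conditioning set. Since $X$ meets $C$, the components of $C-X$ are paths, and there are at most $|X|$ of them. We call them \tbf{segments}. When working in a segment, we number its vertices consecutively.

Run a breadth-first search in $G-(D\cup X)$, starting from all vertices of $C-X$ simultaneously. Let $R_p$ be the vertex set of the search tree rooted at $c_p$. The sets $R_p$ are disjoint and connected, and their union is a union of components of $G-(D\cup X)$. For a subpath $I$ of a segment, put $R(I):=\bigcup_{c_p\in I}R_p$. A vertex of $R_p$ with a neighbor in $C-X$ is equal or adjacent to $c_p$. So Lemma \ref{lem:local} gives:
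\begin{equation}
\label{eq:near}
\text{if $c_q\notin X$ has a neighbor in $R_p$, then $c_p$ and $c_q$ are within distance $2$ on $C$.}
\end{equation}

\emph{Step 1: bad subpaths.}
Call a subpath $I$ of a segment \tbf{bad} if $R(I)\cup Y$ contains a hole for some $Y\subseteq D\cup X$ with $|Y|\le2$. This can be tested in polynomial time, and is preserved when $I$ is enlarged. Scan each segment from one end, closing the current subpath as soon as it becomes bad and then starting a new one. This gives disjoint bad subpaths $I_1,\dots,I_t$ such that every bad subpath contains the last vertex of some $I_i$.

Suppose that $t>2K^3$. Let $H_i$ be a hole witnessing that $I_i$ is bad, and put $Y_i:=H_i\cap(D\cup X)$. Then $1\le|Y_i|\le2$, and $H_i\cap H_j=Y_i\cap Y_j$ for $i\ne j$. If each vertex lies in $Y_i$ for at most $K^2$ indices $i$, we can greedily select $K+1$ pairwise disjoint sets $Y_i$. Otherwise some vertex $y$ lies in $Y_i$ for more than $K^2$ indices $i$. The corresponding sets $Y_i\setminus\{y\}$ have at most one element, and either $K+1$ of them are equal or $K+1$ of them are distinct. In every case we obtain a frame of type (F1) with $|M|\le2$. From now on we assume that $t\le2K^3$.

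Let $M_0$ consist of the vertices of $C\cap X$, the neighbors on $C$ of the vertices of $X\setminus D$, and the last vertices of $I_1,\dots,I_t$. By Lemma \ref{lem:local}, $|M_0|\le3|X|+2K^3$. No subpath of $C-M_0$ is bad.

\emph{Step 2: attachments.}
Let $I=c_p\cdots c_q$ be a subpath of a segment, with $q\ge p+7$. By \eqref{eq:near}, the sets $R_p$ and $R_q$ avoid $N(c_{p+3})\cup N(c_{p+4})$. Suppose that some walk $W$ from $R_p$ to $R_q$ also avoids this set. Extend $W$ inside $R_p$ to $c_p$ and then along $I$ to $c_{p+2}$. At the other end, extend it inside $R_q$ to $c_q$ and then along $I$ to $c_{p+5}$. By Lemma \ref{lem:hole}(1), the set $R(I)\cup W$ contains a hole. This has three consequences.
\begin{enumerate}[(a)]
\item No edge joins $R_p$ and $R_q$, because $G-X$ is hole-free.
\item If $J$ is a segment not containing $I$, then $R_p$ and $R_q$ do not both have a neighbor in $R(J)$. Indeed, $R(J)$ is connected and avoids $N(c_{p+3})\cup N(c_{p+4})$ by \eqref{eq:near}, so we would again get a hole in $G-X$.
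\item If $I$ avoids $M_0$ and $v\in X\setminus D$, then $v$ does not have neighbors in both $R_p$ and $R_q$. Indeed, $v$ has no neighbor on $I$, so $I$ would be bad.
\end{enumerate}

Call a vertex $c_p$ of $C-M_0$ \tbf{attached} if $R_p$ has a neighbor in $X\setminus D$, or in $R(J)$ for a segment $J$ not containing $c_p$. By (b) and (c), each such vertex of $X\setminus D$ and each such segment accounts for at most $7$ attached vertices in a given component of $C-M_0$. Let $M_1$ be the union of $M_0$ and the set of attached vertices. Then $|M_1|\le(1+14|X|)|M_0|$.

\emph{Step 3: corridors.}
Consider a component of $C-M_1$ with at least $6(4\mu+1)$ vertices. Discard at most five vertices at one end to obtain a path $P$ on $6m$ vertices, where $m>4\mu$. Divide $P$ into consecutive blocks $P_1,\dots,P_m$ of six vertices, and put $V_i:=R(P_i)$.

We check that this is a corridor with conditioning set $D$. Let $c_p\in P$. Since $c_p$ is not attached, every neighbor of $R_p$ outside $D$ lies in some $R_q$ with $c_q$ in the same segment. By (a), $|p-q|\le6$. This gives (C1). Condition (C2) holds by construction, and (C3) holds because $P$ is not bad.

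These corridors form a frame of type (F2) with $C$, and their cells avoid $X$. The graph $C-M_1$ has at most $|M_1|$ components. Each contributes at most one corridor and at most $24\mu+5$ marked vertices. Hence the frame has size $O(K|M_1|)$.
\end{proof}

\section{From corridors to algorithms}

\subsection{Deleting vertices}
We first show that one vertex cut of a corridor is as good as another.

\begin{lemma}
\label{lem:complete}
Let $s$ belong to a vertex cut of a corridor with conditioning set $D$. Then $s$ is adjacent to every $z\in D$ on the opposite side.
\end{lemma}

\begin{proof}
Let $S_0$ be the cut. A shortest path from $V_1$ to $V_m$ in $G[U]-(S_0\setminus\{s\})$ is induced and passes through $s$. Let $p_0p_1p_2p_3$ be a subpath of it with $p_1=s$. The vertices $z$ and $p_2$ are on the same side. Suppose that $z$ is not adjacent to $s$. Walk from $p_0$ along the path to $V_1$, and inside $V_1$ to a neighbor of $z$. Pass through $z$ to $V_m$, and return inside $V_m$ and along the path to $p_3$. Lemma \ref{lem:hole}(1) gives a hole in $U\cup\{z\}$, contrary to (C3).
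\end{proof}

\begin{lemma}[Exchange]
\label{lem:exchange}
Let $S$ be a solution of a vertex instance $(G,\sigma,\A,k)$. Let $S_0\subseteq S$ and $S_1\subseteq\A$ be vertex cuts of the same corridor, with $\cost(S_1)\le\cost(S_0)$. Then $S':=(S\setminus\widehat{S_0})\cup\widehat{S_1}$ is also a solution.
\end{lemma}

\begin{proof}
Clearly $S'$ is a $\sigma$-invariant subset of $\A$ of cost at most $k$. Suppose that $G-S'$ has a hole, and choose such a hole $H$ with $|H\cap S|$ minimum. Since $S$ is a solution, $H$ meets $\widehat{S_0}$. Replacing $H$ by $\sigma(H)$ if necessary, we may assume that $H$ contains a vertex $s\in S_0$.

The hole $H$ avoids $S_1$, so it does not cross the corridor. By Corollary \ref{cor:cross}, the neighbors $z,z'$ of $s$ on $H$ lie in $D$. Let $u$ be a third vertex of $H$ on the side of $z$ and $z'$. It is not adjacent to $s$, so $u\notin D$ by Lemma \ref{lem:complete}. By (C1), $u$ has neighbors in at most three of the cells $V_2,\dots,V_{m-1}$.

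Since $m-2>2K+3$, one of these cells is spared by $S\cup S'$ and contains no neighbor of $u$. Let $c$ be a spine vertex in that cell on the side of $s$. Then $c$ is adjacent to $z$ and $z'$. Also $c\notin H$, since otherwise $szcz'$ would be a $4$-cycle in $H$. By Lemma \ref{lem:hole}(2), the set $(H\setminus\{s\})\cup\{c\}$ contains a hole. This hole avoids $S'$ and has fewer vertices in $S$ than $H$ does, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:vertex}
In time $2^{O(k\log k)}n^{O(1)}$, one can find a solution of a vertex instance or decide that there is none.
\end{theorem}

\begin{proof}
First suppose that we are given a set $X$ with $|X|\le K+2$ such that $G-X$ is hole-free. If $G$ is hole-free, return $\varnothing$. Otherwise compute a frame by Theorem \ref{thm:frame}, and form a list of nonempty sets as follows. For each marked vertex $v\in\A$, take the orbit of $v$. For each corridor that has a vertex cut contained in $\A$, find such a cut $S_1$ of minimum cost by Lemma \ref{lem:list-vertex}, and take $\widehat{S_1}$.

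By Lemmas \ref{lem:necessary}(1) and \ref{lem:exchange}, if a solution exists, then some solution contains a set on the list. For each listed set $Z$ with $\cost(Z)\le k$, we recurse on $G-Z$, with budget $k-\cost(Z)$ and with $X\setminus Z$ in place of $X$. The recursion has depth at most $k$, and each call has $K^{O(1)}$ branches. This gives the stated time.

To obtain $X$, we use iterative compression. Order the $\sigma$-orbits of vertices, and let $G_t$ be the subgraph induced by the first $t$ orbits. For $t=1,2,\dots$, solve the instance on $G_t$ with budget $k$ in which every vertex may be deleted. The solution found for $G_{t-1}$, together with the $t$-th orbit, serves as $X$. If some $G_t$ has no solution, then neither does the original instance. Otherwise the last solution serves as $X$ for the original instance.
\end{proof}

\subsection{Deleting and adding edges}
The proof of Lemma \ref{lem:exchange} does not carry over to edges, because the ends of the edges in an edge cut need not satisfy the conclusion of Lemma \ref{lem:complete}. We therefore choose the cuts of several corridors jointly.

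\begin{lemma}
\label{lem:joint}
Let $(G,\sigma,\A,k)$ be an edge instance, and let $\Gamma_1,\dots,\Gamma_r$ be corridors of $G$ with $r\le K$. In time $2^{O(K^2)}n^{O(1)}$, one can find edge cuts $F_i\subseteq\A$ of $\Gamma_i$ with $\cost(F_1\cup\dots\cup F_r)\le k$, or decide that there are none.
\end{lemma}

\begin{proof}
We consider only cuts that lie in $\A$ and have at most $K$ edges. Try each of the at most $(r+1)^r$ rooted forests on $\{1,\dots,r\}$. For each tree of the forest, enumerate the choices of cuts for its nodes such that $F_j$ meets $\widehat{F_i}$ whenever $j$ is a child of $i$. By Lemma \ref{lem:list-edge}, there are at most $3^Kn^2$ choices at the root, and at most $2K\cdot3^K$ at every other node. For each tree, keep a choice whose union has minimum cost. Accept if every tree has a choice and the union of all the kept cuts has cost at most $k$.

Suppose that suitable cuts $F_1,\dots,F_r$ exist. Join $i$ and $j$ when $\widehat{F_i}\cap\widehat{F_j}\ne\varnothing$, and take a rooted spanning tree of each component of the resulting graph. Then $\cost(F_1\cup\dots\cup F_r)$ is the sum of the costs of the unions over the components. For this forest, the algorithm finds in each tree a choice that costs no more. Since cost is subadditive, it accepts.
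\end{proof}

\begin{theorem}
\label{thm:edge}
In time $2^{O(k^2\log k)}n^{O(1)}$, one can find a solution of an edge instance or decide that there is none.
\end{theorem}

\begin{proof}
We describe a recursive procedure. Its input is an edge instance $(G,\sigma,\A,k)$ and a list $\Gamma_1,\dots,\Gamma_r$ of corridors of $G$, which is initially empty.
\begin{enumerate}[(1)]
\item If $r>K$, fail. Otherwise find cuts $F_1,\dots,F_r$ by Lemma \ref{lem:joint}, and fail if there are none. Put $F^*:=\widehat{F_1}\cup\dots\cup\widehat{F_r}$. If $G-F^*$ is hole-free, return $F^*$.
\item By Theorem \ref{thm:vertex}, find a $\sigma$-invariant set $X$ of vertices with $\cost(X)\le k$ such that $G-X$ is hole-free, and fail if there is none. Add to $X$ the ends of the edges in $F^*$. Apply Theorem \ref{thm:frame} to $G-F^*$ and $X$ to get a frame.
\item If $k\ge1$, do the following for each pair $e\in\A$ of marked vertices. Put $Z:=\{e,\sigma(e)\}$, and recurse on $(G\sd Z,\sigma,\A\setminus Z,k-1)$ with the empty list. If this returns a set $F'$, return $F'\cup Z$.
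\item For each corridor $\Gamma$ of the frame, recurse on $(G,\sigma,\A,k)$ with the list $\Gamma_1,\dots,\Gamma_r,\Gamma$, and return any set found. If all the calls fail, fail.
\end{enumerate}

The automorphism $\sigma$ maps corridors to corridors. So $F^*$ is a union of edge cuts of corridors of $G$, and $|F^*|\le K$. By Lemmas \ref{lem:safe} and \ref{lem:transfer}, the frame found in step (2) is a frame of $G$. In particular, the calls in step (4) are legitimate. Every returned set is a solution.

Along a branch of the recursion, step (3) is taken at most $k$ times, and step (4) is taken at most $K+1$ times in a row. So the depth is $O(K^2)$. Since $|X|\le3K$, each call has $K^{O(1)}$ branches. Apart from recursion, a call takes time $2^{O(K^2)}n^{O(1)}$. This gives the stated time.

It remains to show that the procedure succeeds when a solution exists. Call an input \tbf{good} if there are a solution $F$ and distinct edges $e_1,\dots,e_r\in F$ such that, for every $i$, the set $F$ contains an edge cut of $\Gamma_i$, and $e_i$ is an edge of the spine of $\Gamma_i$ with two deep ends. A solvable instance with the empty list is good. As the recursion is finite, it suffices to show that a call with good input either returns in step (1) or has a recursive call with good input.

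For a good input, we have $r\le|F|\le K$, and the cuts contained in $F$ show that step (1) does not fail. Suppose that it does not return. Step (2) does not fail either: choose one pair from each orbit in $F$, and delete the orbit of one of its vertices. Now apply Lemma \ref{lem:necessary}(2) to $F$. If $F$ contains a pair $e$ of marked vertices, then $F\setminus\{e,\sigma(e)\}$ solves the corresponding instance in step (3), so that call has good input.

Otherwise the frame has type (F2), with hole $C$ say, and $F$ contains an edge cut of one of its corridors $\Gamma$. This cut contains an edge $e$ of the spine of $\Gamma$ with two deep ends, and $e$ is an edge of $C$. Suppose that $e=e_i$ for some $i\le r$. Then $C$ is a hole of $G$ containing two consecutive deep vertices of $\Gamma_i$. By Corollary \ref{cor:cross}, it crosses $\Gamma_i$, so it contains an edge of $F_i\subseteq F^*$. This is impossible, because $C$ is a cycle of $G-F^*$. Hence $e$ differs from $e_1,\dots,e_r$, and the call for $\Gamma$ in step (4) has good input.
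\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{Graphs and matrices}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We express each problem as a vertex instance or an edge instance, and apply Theorem \ref{thm:vertex} or \ref{thm:edge}.

For a matrix, let $G$ be its bipartite graph and let $\sigma$ be the identity. Let $\A$ consist of the rows and columns that may be deleted, or of the entries that may be changed.

For a graph $G_0$, take two copies $v',v''$ of each vertex $v$, and let $\sigma$ interchange them. The vertices $v'$ form one side and the vertices $v''$ the other. Let $B(G_0)$ have the edges $u'v''$ and $v'u''$ for all $uv\in E(G_0)$. Let $B^+(G_0)$ have, in addition, all the edges $v'v''$. By Theorem \ref{thm:Farber}, $G_0$ is strongly chordal if and only if $B^+(G_0)$ is hole-free.

Likewise, $G_0$ is chordal bipartite if and only if $B(G_0)$ is hole-free. Indeed, if $G_0$ is bipartite, then $B(G_0)$ consists of two disjoint copies of $G_0$. If not, a shortest odd cycle of $G_0$ is induced and has some length $t\ge3$. The copies of its vertices then induce a cycle of length $2t$.

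In both constructions, deleting $v$ from $G_0$ amounts to deleting the orbit $\{v',v''\}$. Changing the adjacency of two distinct vertices $u,v$ amounts to changing the orbit $\{u'v'',v'u''\}$. We let $\A$ be the union of the orbits corresponding to the permitted operations.
\end{proof}

\subsection{MAT-free arrangements and vines}
\label{subsec:MAT}
The graphic arrangement of a graph has one hyperplane $x_u=x_v$ for each edge $uv$. By \cite{TT23}, it is MAT-free if and only if the graph is strongly chordal, and also if and only if the graph has an MAT-labeling. By \cite{TTT24}, this happens exactly when there is a locally regular vine whose minimal nodes are the vertices of the graph and whose conditioned sets are its edges. Theorem \ref{thm:main} therefore has the following consequence.

\begin{corollary}
\label{cor:MAT}
For an $n$-vertex graph, each of the following can be decided in time $2^{O(k^2\log k)}n^{O(1)}$:
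\begin{enumerate}[(1)]
\item whether its graphic arrangement can be made MAT-free by removing at most $k$ hyperplanes;
\item whether its edge set differs in at most $k$ pairs from the family of conditioned sets of some locally regular vine on its vertex set.
\end{enumerate}
\end{corollary}

\subsection{Backdoor sets to $\beta$-acyclic formulas}
\label{subsec:SAT}
The incidence graph of a CNF formula joins each clause to the variables occurring in it. A \tbf{deletion backdoor set} to $\beta$-acyclicity is a set of variables whose removal makes this graph hole-free. For $\beta$-acyclic formulas, satisfiability can be decided \cite{OPS13} and satisfying assignments can be counted \cite{BCM15} in polynomial time.

\begin{corollary}
Let $\varphi$ be a CNF formula of length $n$. Each of the following can be done in time $2^{O(k\log k)}n^{O(1)}$:
\begin{enumerate}[(1)]
\item finding a deletion backdoor set to $\beta$-acyclicity of size at most $k$, or deciding that there is none;
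\item counting the satisfying assignments of $\varphi$, provided that its incidence graph can be made hole-free by deleting at most $k$ variables and clauses in total.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{thm:vertex} with $\sigma=\mathrm{id}$ and with $\A$ the set of variables. For (2), use the same theorem to find suitable sets $Y$ of variables and $Z$ of clauses. By inclusion and exclusion, the required number is $\sum_{T\subseteq Z}(-1)^{|T|}\sum_\tau N(T,\tau)$. Here $\tau$ ranges over the assignments to $Y$, and $N(T,\tau)$ counts the extensions of $\tau$ that falsify every clause in $T$ and satisfy every clause outside $Z$. There are at most $2^k$ terms.

The requirements of extending $\tau$ and falsifying $T$ are either contradictory or fix a partial assignment. Applying it to the clauses outside $Z$ leaves a formula whose incidence graph is an induced subgraph of a hole-free graph. So $N(T,\tau)$ can be computed in polynomial time by \cite{BCM15}.
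\end{proof}

\begin{remark}
We have not decided whether the problems in Table \ref{tab:results} have polynomial kernels. Nor do our algorithms cover the variant with separate budgets for vertex deletions and edge modifications, which is FPT for chordal graphs \cite{CM16}.
\end{remark}

\end{document}
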